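\documentclass[11pt]{amsart}

\usepackage[centering,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand\Defn[1]{\emph{#1}}
\renewcommand\emptyset{\varnothing}
\renewcommand\phi{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\K{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\rEuler{\widetilde\chi}
\newcommand\sm{{\setminus}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rvol}{rvol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dil}{dil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
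\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{Alexander-type duality for valuations on singular complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the Alexander-type duality for
valuations of Adiprasito and Sanyal, valid for arbitrary polyhedral complexes.
We determine the PL types for which the duality holds in every lattice
realization and those for which it holds in some. In particular, we classify
the PL types of reciprocal domains in the boundaries of convex lattice
polytopes: the only obstructions are an Euler characteristic and two sign
conditions. Reciprocity is a topological property for polytopes of dimension at
most four and in no higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^d$ be a $d$-dimensional lattice polytope. Divide its facets into
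a bright and a dark class, and let $B$ and $D$ be the unions of the two classes.
For $n\ge1$, the number $E_{P\sm B}(n)$ of lattice points in $n\cdot(P\sm B)$ is
given by a polynomial, and $B$ is called a \Defn{reciprocal domain} if
\begin{equation}\label{eqn:rd}
  (-1)^d E_{P\sm B}(-n) \ = \ E_{P\sm D}(n) \quad\text{for all } n\ge1.
\end{equation}
For $B=\emptyset$ this is Ehrhart--Macdonald reciprocity~\cite{Mac}.
Stanley~\cite{Sta} established~\eqref{eqn:rd} when $B$ is the part of
$\partial P$ visible from a point, and Miller and Reiner~\cite{MR} when $B$ is
Cohen--Macaulay. Adiprasito and Sanyal required only that $B$ be \Defn{weakly
Cohen--Macaulay}, that is, that the links of its non-empty faces be
Cohen--Macaulay. They also replaced $P$ by a complex with vertices in a lattice
or vector space $\Lambda$, and the number of lattice points by any valuation
invariant under $\Lambda$.

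\begin{thm}[{\cite[Thm.~3.1]{AS}}]\label{thm:AS}
Suppose that the $d$-dimensional $\Lambda$-complex $\K$ is a homology manifold
with boundary, that $B\subset\partial\K$ is full-dimensional and weakly
Cohen--Macaulay, and that $D$ is generated by the remaining facets of
$\partial\K$. Then every $\Lambda$-valuation $\phi$ satisfies
\begin{equation}\label{eqn:dual}
  (-1)^d\phi_{|\K|\sm|B|}(-n) \ = \ \phi_{-(|\K|\sm|D|)}(n)
  \quad\text{for all } n\ge1.
\end{equation}
\end{thm}

The proof attaches to every face $F$ an integer $\delta(F)$, computed from Euler
characteristics of links, and shows that it is zero. We call $\delta$ the
\emph{defect}. Identities with local terms of this kind are known for singular
complexes too; see Chen~\cite{Chen} for lattice points, and
Sawaske--Xue~\cite{SX} and Ceballos--M\"uhle~\cite{CM} for face numbers. They
yield a duality when the local terms vanish one by one, but they do not tell us
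when non-zero terms cancel, or can be made to cancel. To our knowledge, the
topological types of reciprocal domains have not been determined.

In this paper we remove the hypotheses on $\K$, $B$ and $D$.
Theorem~\ref{thm:main} shows that~\eqref{eqn:dual} holds for all
$\Lambda$-valuations if and only if the defect satisfies an explicit finite
system of linear equations. This follows quickly from separation theorems of
McMullen and Morelli. The equations involve volumes and directions of faces, and
most of our work goes into finding out exactly what they demand of the topology.
Write $\delta'$ for the defect with $B$ and $D$ exchanged. We prove:
\begin{compactitem}
\item The duality holds in \emph{every} lattice realization of a PL type if and
  only if $\delta$ has Euler characteristic zero and finite support
  (Theorem~\ref{thm:every}).
\item It holds in \emph{some} lattice realization if and only if $\delta$ has
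  Euler characteristic zero and each of $\delta+\delta'$ and $\delta-\delta'$ is
  zero or takes both signs in the top dimension of its support
  (Theorem~\ref{thm:some}). For a full-dimensional subcomplex in the boundary of
  a ball, the realization can be taken to be a union of facets of a convex
  polytope.
\end{compactitem}
Both answers stay the same if we ask only for~\eqref{eqn:rd}. It follows that,
for $d$-polytopes, the hypothesis of Theorem~\ref{thm:AS} is necessary exactly
when $d\le3$, and reciprocity is a topological property exactly when $d\le4$.

Section~\ref{sec:basics} collects what we need about valuations and introduces
the defect. Section~\ref{sec:main} contains the criterion and two examples. In
Section~\ref{sec:cancel} we show how to deform a function on a polyhedron, and
place it on a convex hypersurface, so that all valuations vanish on it. This is
the main step towards the topological classification, which is completed in
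Section~\ref{sec:top}.

\section{Chains, frames, and defects}\label{sec:basics}

Let $\Lambda=\Z^m$, or let $\Lambda=\mathbb{F}^m$ for a subfield
$\mathbb{F}\subseteq\R$. A \Defn{$\Lambda$-polytope} is a polytope with vertices
in $\Lambda$, and a \Defn{$\Lambda$-complex} is a finite polyhedral complex of
$\Lambda$-polytopes. Faces are always non-empty. A \Defn{$\Lambda$-valuation} is
a valuation on $\Lambda$-polytopes, with values in an abelian group, that is
invariant under translations by $\Lambda$.

We write $[S]$ for the indicator function of $S\subseteq\R^m$. As in Pukhlikov
and Khovanskii~\cite{PK}, a \Defn{chain} is an integer combination of indicator
functions of $\Lambda$-polytopes. Every valuation extends uniquely to an
additive map on chains~\cite{McM09}. Examples are the Euler characteristic
$\chi$, with $\chi([P])=1$, and the involution $f\mapsto f^*$ with
$[P]^*=(-1)^{\dim P}[\relint P]$. If $f=\sum_{F\in\K}f(F)[\relint F]$ for a
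complex $\K$, then
\begin{equation}\label{eqn:star}
  f^*(F) \ = \ \sum_{F\subseteq G\in\K}(-1)^{\dim G}f(G),
  \qquad
  \chi(f^*) \ = \ \chi(f) \ = \ \sum_{F\in\K}(-1)^{\dim F}f(F).
\end{equation}
Hence both operations are compatible with PL homeomorphisms. The support
$\supp f$ is the closure of $\{f\ne0\}$, and $\dim f$ is its dimension, with
$\dim0=-\infty$. We call $f$ \Defn{indefinite} if the sets $\{f>0\}$ and
$\{f<0\}$ have the same dimension. This includes $f=0$. For $\lambda\neq0$ let
$(\dil_\lambda f)(x):=f(x/\lambda)$.

\begin{thm}[\cite{McM77}; see also \cite{JS}]\label{thm:rec}
For a $\Lambda$-valuation $\phi$ and a $\Lambda$-polytope $P$ there is a
polynomial $\phi_P$ of degree at most $\dim P$ with $\phi_P(n)=\phi(nP)$ for
$n\ge0$ and $\phi_P(-n)=(-1)^{\dim P}\phi(\relint(-nP))$ for $n\ge1$.
\end{thm}

By linearity, every chain $f$ has a polynomial $\phi_f$ with
\begin{equation}\label{eqn:rec}
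  \phi_f(n)=\phi(\dil_nf) \quad\text{and}\quad
  \phi_f(-n)=\phi(\dil_{-n}f^*) \qquad\text{for } n\ge1.
\end{equation}
We write $\phi_S$ for $\phi_{[S]}$. For $\Lambda=\Z^m$ and the lattice point
count $E$, the constant term of $E_f$ is $\chi(f)$. If $k=\dim f$, the
coefficient of $n^k$ in $E_f$ is
\begin{equation}\label{eqn:lead}
  \sum_{\dim F=k}f(F)\rvol(F),
\end{equation}
where $\rvol(F)>0$ is the volume of $F$ relative to the lattice in $\aff F$.

A \Defn{frame} of degree $l$ is a sequence $U=(u_1,\dots,u_{m-l})$ of independent
linear forms on $\R^m$, where $0\le l\le m$. Let $P^U$ be the face of $P$
obtained by maximizing $u_1$, then $u_2$, and so on, and let $\vol_U(P)$ be the
$l$-dimensional volume of $P^U$. These are the \Defn{frame functionals}
of~\cite{McM89}. They are translation-invariant valuations, homogeneous of degree
$l$ under positive dilations. For $l=0$ we have $\vol_U=\chi$.

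A \Defn{triple} $(\K,B,D)$ consists of a $\Lambda$-complex $\K$, whose dimension
we denote by $d$, and two arbitrary subcomplexes. It is \Defn{universally
reciprocal} if~\eqref{eqn:dual} holds for every $\Lambda$-valuation. For
$\Lambda=\Z^m$, it is \Defn{reciprocal} if~\eqref{eqn:dual} holds for $\phi=E$.
Its \Defn{defect} is the chain
\[
  \delta \ := \ (-1)^d\,[\,|\K|\sm|B|\,]^*-[\,|\K|\sm|D|\,].
\]
Thus $\delta(F)$ is the sum of $(-1)^{d-\dim G}$ over all $G\in\K\sm B$
containing $F$, diminished by one if $F\notin D$. The defect $\delta'$ of
$(\K,D,B)$ satisfies
\begin{equation}\label{eqn:swap}
  \delta' \ = \ (-1)^{d+1}\delta^*.
\end{equation}
A PL homeomorphism of triples carries defects to defects.

A triple is a \Defn{domain} if $|\K|$ is a PL ball, $B$ is generated by some
facets of $\partial\K$, and $D$ is generated by the others. It is a \Defn{convex
domain} if moreover $\K$ is the complex of all faces of a polytope. The link
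$\lk_B(F)$ is the complex whose faces correspond to the $G\in B$ with
$G\supsetneq F$, and $\rEuler$ is the reduced Euler characteristic.

\begin{lem}\label{lem:domain}
The defect of a domain vanishes outside $B\cap D$, and
\[
  \delta(F) \ = \ (-1)^{d-\dim F}\,\rEuler(\lk_B(F))
  \qquad\text{for } F\in B\cap D.
\]
We have $\dim\delta\le d-4$ if and only if every $(d-3)$-face of $B$ has a
connected link in $B$. This is the case if $\delta+\delta'$ is indefinite.
\end{lem}

\begin{proof}
For a ball, $(-1)^d[\,|\K|\,]^*$ is the indicator function of the interior. So
$\delta=(-1)^{d-1}[\,|B|\,]^*-[\,|B|\sm|D|\,]$. The formula follows
from~\eqref{eqn:star}, as faces in $B\sm D$ have spherical links. Let
$F\in B\cap D$. If $\dim F=d-2$, then $\lk_B(F)$ is a point and
$\delta(F)=\delta'(F)=0$. If $\dim F=d-3$, then $\lk_B(F)$ and $\lk_D(F)$ consist
of the same number $a\ge1$ of arcs of a circle, and
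$\delta(F)=\delta'(F)=1-a\le0$. This gives the remaining claims.
\end{proof}

\section{Duality for arbitrary complexes}\label{sec:main}

We now determine the triples for which the conclusion of Theorem~\ref{thm:AS}
holds.

\begin{thm}[Criterion for Alexander-type duality]\label{thm:main}
For a triple $(\K,B,D)$ with defect $\delta$, the following are equivalent:
\begin{compactenum}[\rm (a)]
\item the triple is universally reciprocal;
\item every $\Lambda$-valuation vanishes on $\delta$;
\item for every frame $U$,
\[
  \sum_{F\in\K}(-1)^{\dim F}\,\delta(F)\,\vol_U(F) \ = \ 0.
\]
\end{compactenum}
\end{thm}

Theorem~\ref{thm:AS} is an instance of the case $\delta=0$. The system (c) is
finite: an equation is trivial unless the common kernel of $U$ is the direction
space of a face of $\K$, and there are finitely many possibilities for the faces
$F^U$.

The proof rests on the fact that frame functionals detect everything that
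valuations detect. For $\Lambda=\mathbb{F}^m$ this is McMullen's separation
theorem~\cite[Thm.~3]{McM89}. The lattice case goes back to
Morelli~\cite{Mor1,Mor2}. Since valuations may take values in groups with
torsion, we include a proof of the form that we use; for the relations in it,
compare also~\cite{MS}.

\begin{lem}\label{lem:sep}
If $\vol_U(f)=0$ for all frames $U$, then every $\Lambda$-valuation vanishes on
the chain~$f$.
\end{lem}

\begin{proof}[Proof for $\Lambda=\Z^m$]
Let $\Pi$ be the group of chains modulo lattice translations. We have to show
that the class $\langle f\rangle\in\Pi$ is zero. Since $P\mapsto\langle
P+Q\rangle$ is a $\Lambda$-valuation, Minkowski addition makes $\Pi$ a
commutative ring, and $(\langle P\rangle-1)^{m+1}=0$ by Theorem~\ref{thm:rec}.

Choose a smooth projective fan $\Sigma$ refining the normal fans of the polytopes
in a presentation of $f$. Let $u_1,\dots,u_r$ be its primitive ray generators and
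put $P(a)=\{x:u_j(x)\le a_j\text{ for all }j\}$. The nef vectors $a\in\Z^r$
generate $\Z^r$. On them, $a\mapsto P(a)$ is Minkowski additive, and its values
are lattice polytopes that include those in $f$. So $a\mapsto\langle
P(a)\rangle$ extends to a homomorphism $a\mapsto z^a$ from $\Z^r$ to the group of
unipotent elements of $\Pi$. The nilpotent elements $y_j=1-z^{-e_j}$ generate a
subring $R$ that contains $\langle f\rangle$, and a nilpotent ideal $I\subset R$.

Suppose that the $u_j$ with $j\in J$ do not span a cone of $\Sigma$, and let $a$
be a large multiple of an ample vector. By inclusion-exclusion,
$z^a\prod_{j\in J}y_j$ is the class of
$\{x\in P(a):u_j(x)>a_j-1\text{ for all }j\in J\}$, which is empty. Thus
$\prod_{j\in J}y_j=0$. For $v\in\Z^m$, the relation $\langle\{v\}\rangle=1$ gives
$\sum_ju_j(v)y_j\in I^2$. These are the defining relations of the integral Chow
ring $A^\bullet$ of the toric variety of $\Sigma$ in terms of the invariant
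divisors $Y_j$; see~\cite[\S5.2]{Ful}. Hence $Y_j\mapsto y_j$ defines surjections
$A^l\to I^l/I^{l+1}$. In particular $I^{m+1}=0$.

Suppose that $\langle f\rangle\in I^l$ with $l\le m$, and let $\alpha\in A^l$
represent it modulo $I^{l+1}$. Let $U$ consist of the generators of an
$(m-l)$-dimensional cone of $\Sigma$, and let $Y_U$ be the product of their
divisors. With volumes normalized to the lattice, we have
\[
  \vol_U(z^a) \ = \ \tfrac1{l!}\deg\bigl((a_1Y_1+\dots+a_rY_r)^l\,Y_U\bigr)
\]
for nef $a$ by~\cite[\S5.3]{Ful}, and thus for all $a$, because both sides are
polynomials. Taking differences, we see that $\vol_U$ vanishes on $I^{l+1}$ and
that $\deg(\alpha Y_U)=\vol_U(f)=0$. The $Y_U$ span $A^{m-l}$ and $A^\bullet$ is
torsion-free, so $\alpha=0$ by Poincar\'e duality. Therefore $\langle
f\rangle\in I^{l+1}$, and induction gives $\langle f\rangle=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
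As in the proof of~\cite[Thm.~3.1]{AS}, we obtain from~\eqref{eqn:rec} that
\begin{equation}\label{eqn:error}
  (-1)^d\phi_{|\K|\sm|B|}(-n)-\phi_{-(|\K|\sm|D|)}(n) \ = \ \phi(\dil_{-n}\delta)
  \qquad\text{for } n\ge1.
\end{equation}
The map $P\mapsto\phi(-nP)$ is a $\Lambda$-valuation, and every
$\Lambda$-valuation arises in this way for $n=1$. So (a) and (b) are equivalent.
The involution $f\mapsto f^*$ commutes with translations. Hence (b) holds if and
only if every $\Lambda$-valuation vanishes on
$\delta^*=\sum_F(-1)^{\dim F}\delta(F)[F]$. By Lemma~\ref{lem:sep}, this is~(c).
\end{proof}

If $\dim\delta\le0$, then $\phi(\delta)=\chi(\delta)\phi(\{0\})$. We note that
\begin{equation}\label{eqn:chi}
  \chi(\delta) \ = \ (-1)^d\bigl(\chi(\K)-\chi(B)\bigr)
  -\bigl(\chi(\K)-\chi(D)\bigr).
\end{equation}
So the conditions at the vertices merge into a single global one.

\begin{cor}\label{cor:isolated}
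A triple with $\dim\delta\le0$ is universally reciprocal if and only if
$\chi(\delta)=0$.
\end{cor}

\begin{example}\label{ex:four}
Let $Q\subset\R^3$ be the convex hull of the sixteen points $(\pm2,\pm2,\pm1)$
and $(\pm1,\pm1,\pm3)$. Let $A_+$ be the union of its two horizontal facets and
$A_-$ the annulus formed by its four vertical facets. In the bipyramid
$P=\conv(Q\times\{0\}\cup\{\pm e_4\})$, let $B$ be the union of the cone over
$A_+$ with apex $e_4$ and the cone over $A_-$ with apex $-e_4$. The two cones are
disjoint, and away from their apices they are manifolds with boundary. By
Lemma~\ref{lem:domain}, $\delta=[\{e_4\}]-[\{-e_4\}]$. So this domain is
universally reciprocal. It is not weakly Cohen--Macaulay, since the link of $e_4$
consists of two disjoint discs.\hfill$\diamond$
\end{example}

\begin{example}\label{ex:five}
With $P$ and $B$ as above and $j\in\{0,1\}$, consider the lattice $5$-polytope
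\[
  P_j \ = \ \{(x,s):x\in P,\ 0\le s\le2+jx_4\}.
\]
Let $B_j$ consist of the bottom facet and the vertical facets over $B$. The two
domains are combinatorially isomorphic. The involution $*$ respects products and
turns the interval $(0,1]$ into minus the interval $[0,1)$. So the defect is $1$
on $\{e_4\}\times[0,2+j)$, is $-1$ on $\{-e_4\}\times[0,2-j)$, and is zero
elsewhere. For $j=0$ the two segments are translates, and the domain is
universally reciprocal. For $j=1$, the two sides of~\eqref{eqn:rd} differ by
$2n$. Multiplying repeatedly by $[0,1]$, and adding the new bottom facet to the
bright side, gives such a pair in every dimension $d\ge5$.\hfill$\diamond$
\end{example}

\section{A cancellation theorem}\label{sec:cancel}

In Example~\ref{ex:five} the defect cancels because its positive and negative
parts are translates. We show in this section that cancellation can be arranged
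even if they have different topology and different multiplicities.

Throughout the section, vectors, polytopes, affine subspaces and PL maps are
rational, and chains may have rational coefficients. We write $f\approx g$ if
$\vol_U(f)=\vol_U(g)$ for all frames $U$. A \Defn{move} is a compactly supported
PL homeomorphism $h$ of $\R^m$. It acts on chains by $hf=f\circ h^{-1}$. For a PL
function $\psi\colon\R^m\to\R$, the \Defn{lift} $f^\psi$ is the chain in
$\R^{m+1}$ that has the value $f(x)$ at $(x,\psi(x))$ and vanishes off the graph
of $\psi$. Lifting is linear in $f$ and preserves dimension and Euler
characteristic.

We will need convex functions that bend along prescribed hyperplanes and behave
well under translations. Let $\gamma\colon\R\to\R$ interpolate $y^2$ linearly
between consecutive integers. Let $\cL$ be a non-empty finite set of non-zero
rational linear forms, closed under signed permutations of the coordinates. Then
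$\sum_{\ell\in\cL}\ell(x)^2=c\langle x,x\rangle$ for some $c>0$. We call
\[
  \omega(x) \ = \ \sum_{\ell\in\cL}\gamma(\ell(x))
\]
a \Defn{grid function}. It is convex, it satisfies
$\omega(x)\ge c\langle x,x\rangle$, and it bends along all hyperplanes
$\{\ell=n\}$ with $\ell\in\cL$ and $n\in\Z$. We say that $\omega$ is
\Defn{adapted} to a finite set $V\subset\Q^m$ if $\ell(V)\subset\Z$ for all
$\ell\in\cL$. As $\gamma(y)-y^2$ has period one, we then have
\begin{equation}\label{eqn:shift}
  \omega(x+v) \ = \ \omega(x)+2c\langle x,v\rangle+c\langle v,v\rangle
  \qquad\text{for } v\in V.
\end{equation}
Moreover,
\begin{equation}\label{eqn:scale}
  \tfrac1\lambda\,\omega(\lambda x)-\omega(x)\quad
  \text{is convex for every integer }\lambda\ge1.
\end{equation}
Indeed, the slope of $\frac1\lambda\gamma(\lambda y)$ jumps by $2$ at every point
of $\frac1\lambda\Z$, and that of $\gamma$ jumps by $2$ at every point of~$\Z$.

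\begin{thm}[Cancellation]\label{thm:cancel}
Let $f$ be an integer-valued chain in $\R^m$ such that $\dim f\le m-3$,
$\chi(f)=0$, and both $f+f^*$ and $f-f^*$ are indefinite. Then there are a move
$h$ and a finite set $V\subset\Q^m$ with the following property. For every grid
function $\omega$ adapted to $V$ there is a convex PL function $\eta$ with
$(hf)^{\omega+\eta}\approx0$.
\end{thm}

It is important that $h$ is fixed before $\omega$, because in the application
$\omega$ has to bend along a polyhedron that depends on $h$. The plan is to push
flat pieces of $f$ across simplices. Pieces of both signs are available, so the
resulting changes can be added or subtracted. Convexity restricts where a simplex
with given slopes can be placed. We carry the pieces to such a place in parallel
bundles of total weight zero, so that the transport contributes nothing.

Fix $k$ with $1\le k\le m-3$. A chain $f$ is \Defn{admissible} if $\dim f\le k$,
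$f^*=(-1)^kf$, and $\chi(f)=0$. In this case $hf$ and $hf-f$ are admissible for
every move $h$. The \Defn{tent} of a $(k+1)$-simplex $\tau$ with a facet $\sigma$
is the chain
\[
  T(\tau,\sigma) \ := \ [\partial\tau]-[\sigma]-[\relint\sigma].
\]
It has dimension $k$ and Euler characteristic zero. It is \Defn{orthogonal} to a
vector $t\ne0$ if $\langle t,\cdot\rangle$ is constant on $\tau$.

\begin{lem}\label{lem:tent}\
\begin{compactenum}[\rm (a)]
\item If $f=w[\aff\sigma]$ on an open neighborhood $O$ of $\tau$, then
  $hf=f+wT(\tau,\sigma)$ for a move $h$ supported in $O$.
\item An admissible chain supported in an affine subspace $H$ with $\dim H>k$ is
  a rational combination of tents in $H$.
\end{compactenum}
\end{lem}

\begin{proof}
(a) Let $a$ be the vertex of $\tau$ opposite to $\sigma$ and let
$b\in\relint\sigma$. Take a thin $(m-k)$-polytope $\rho$ that contains the
segment from $b$ to $a$ in its relative interior and satisfies
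$\aff\rho\cap\aff\sigma=\{b\}$. Then $R=\conv(\sigma\cup\rho)$ lies in $O$, has
$a$ and $b$ as interior points, and meets $\aff\sigma$ in $\sigma$. Let $h$ be the
identity outside the interior of $R$, send $b$ to $a$, and extend linearly along
the segments from $b$ to $\partial R$. This replaces $\sigma$ by
$\partial\tau\sm\relint\sigma$.

(b) Let $W$ be spanned by the chains $[\tau]-[\sigma]$, where $\tau\subset H$ is a
$(k+1)$-simplex with facet $\sigma$. Two facets of one such $\tau$ are congruent
modulo $W$. Any two $k$-simplices in $H$ can be turned into the same simplex by
exchanging their vertices, one at a time, for common generic points. So all
$k$-simplices in $H$ are congruent. A $j$-simplex $\alpha\subset H$ with $j<k$
cuts a suitable $(j+1)$-simplex $\alpha_0\subset H$ into two $(j+1)$-simplices
$\alpha_1,\alpha_2$, and $[\alpha]=[\alpha_1]+[\alpha_2]-[\alpha_0]$. By downward
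induction, all simplices in $H$ of dimension at most $k$ are congruent. The given
chain $f$ is a combination of these with coefficient sum $\chi(f)=0$, so
$f\in W$. Finally, the linear map $g\mapsto g+(-1)^kg^*$ sends $f$ to $2f$ and
$[\tau]-[\sigma]$ to $T(\tau,\sigma)$.
\end{proof}

For the next three lemmas, $f$ is an admissible integer-valued chain, $Z$ is a
compact polyhedron with $\dim Z<k$, and $X=Z\cup\supp f$. The set $Z$ is an
obstacle that must stay fixed. A \Defn{sheet} of \Defn{weight} $w\ne0$ is a
$k$-simplex $S$ with a neighborhood that misses $Z$ and on which $f=w[\aff S]$.
We say that a move \Defn{uses only} certain sheets if it is the identity near
every point of $X$ outside small pieces of these sheets. The pieces can always be
taken as small as we like. Such a move fixes $Z$ and the sheets disjoint from the
used ones, and it leaves a smaller sheet inside each used sheet.

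\begin{lem}\label{lem:finger}
Let $H$ be a hyperplane, let $O\subseteq H$ be convex and open in $H$, and let
$t_1,\dots,t_r$ be distinct multiples of a normal vector of $H$. Let $S\subset O$
be such that each $S+t_i$ is a sheet, of weight $w_i$. Let $\tau\subset O$ be a
$(k+1)$-simplex with facet $\sigma$ such that each $\tau+t_i$ misses $X$. Then
there are a move $h$ that uses only the sheets $S+t_i$ and a chain $u$ supported
in $O$ such that
\[
  hf \ = \ f+\sum_{i=1}^rw_i\,u(\,\cdot-t_i),
\]
and $hf=w_i[\aff\sigma+t_i]$ near $\tau+t_i$ for all $i$.
\end{lem}

\begin{proof}
The polyhedron $Y=H\cap\bigcup_i(X-t_i)$ has codimension at least two in $H$. Let
$N_0\subset O$ be a small open ball of $H$ around a point of $\relint S$, so that
$Y\cap N_0=S\cap N_0=\aff S\cap N_0$. The set $O'=O\sm(Y\sm N_0)$ is open in $H$
and connected. Choose a polytope $N'\subset O\sm Y$ that is a neighborhood of
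$\tau$ in $H$. Choose an orientation-preserving affine automorphism $\alpha$ of
$H$ with $\alpha(\aff S)=\aff\sigma$ and $N:=\alpha^{-1}(N')\subset N_0$.

By the disc theorem~\cite[Ch.~3]{RS}, two equally oriented PL embeddings of a
ball into the interior of a connected manifold of the same dimension are ambient
isotopic, by an isotopy with compact support. So there is a PL isotopy of $H$,
supported in a compact rational polyhedron $C\subset O'$, from the identity to a
map that agrees with $\alpha$ on $N$. Running it backwards on both sides of $H$
gives a PL homeomorphism of $\R^m=H\times\R$ that is supported in
$C\times[-1,1]$, preserves $H$, and agrees with $\alpha$ on $N$. We make it
rational, keeping these three properties, by slightly perturbing the vertices of
a triangulation on which it is linear, together with their images. Let $\beta$ be
its restriction to $H$.

Rescale the last coordinate so that the support lies in $C\times[-\eps,\eps]$.
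For small $\eps$, the translates of this set by the $t_i$ are disjoint and meet
$X$ only in $(S\cap N_0)+t_i$. Let $h$ be the composite of the $r$ translated
homeomorphisms and put $u=[\beta(S)]-[S]$. The last claim holds because
$\beta(S)\cap N'=\aff\sigma\cap N'$.
\end{proof}

For a vector $t\ne0$, a \Defn{$t$-bundle} is a non-empty finite family of sheets
that lie in pairwise distinct hyperplanes orthogonal to $t$ and whose weights sum
to zero. The next lemma is the heart of the construction.

\begin{lem}\label{lem:key}
Suppose that $f$ has a $t$-bundle. Let $g$ be a rational combination of tents
orthogonal to $t$, and let $\Omega\supseteq X\cup\supp g$ be compact. Then there
are a move $h$ that uses only the bundle and a finite set $V$ with the following
property. For every grid function $\omega$ adapted to $V$ and every convex PL
function $\eta$, there is a convex PL function $\eta'$ with $\eta'=\eta$ on
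$\Omega$ and
\[
  (hf)^{\omega+\eta'} \ \approx \ (f+g)^{\omega+\eta}.
\]
\end{lem}

\begin{proof}
Put $H=t^\perp$. The sheets of the bundle lie in hyperplanes $H+t_i$ with
$t_i\in\Q t$ and have weights $w_i$. Let $w$ be the sum of the positive weights,
so that the negative ones sum to $-w$.

\smallskip
\emph{Step 1: Aligning the bundle.}
Choose $z_0\in H\sm\{0\}$ and $\theta_0\in\Q$ with
$\langle z_0,\cdot\rangle<\theta_0$ on $\Omega$. Put
$O=\{x\in H:\langle z_0,x\rangle>\theta_0\}$, and take a $(k+1)$-simplex
$\tau_0\subset O$ with a facet $S$. Apply Lemma~\ref{lem:finger} with $r=1$ in
each hyperplane $H+t_i$, with target $\tau_0+t_i$. This moves $f$ to a chain
$f+b$ for which $S+t_i$ is a sheet of weight $w_i$. Here $b$ is a sum of
admissible chains supported in the hyperplanes $H+t_i$. By
Lemma~\ref{lem:tent}(b), $g-b$ is a rational combination of tents orthogonal
to~$t$.

\smallskip
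\emph{Step 2: Trading coefficients for dilations.}
Let $qT$ be a term of this combination. The matrix $(a^l)_{1\le a,l\le k}$ is
invertible. Hence, for a sufficiently divisible multiple $N$ of $k!$, there are
integers $n_1,\dots,n_k$ with
\[
  w\sum_{a=1}^kn_a\,(a/N)^l \ = \ q \qquad\text{for } l=1,\dots,k.
\]
For every PL function $\psi$, the frame functionals of degree $0$ and of degree
greater than $k$ vanish on $T^\psi$. By homogeneity,
$qT^\psi\approx w\sum_an_a\dil_{a/N}(T^\psi)$. Collecting terms, with
repetitions, we find tents $T_j=T(\tau_j,\sigma_j)$ orthogonal to $t$, signs
$\eps_j$ and integers $\lambda_j\ge1$, for $j=1,\dots,s$, such that
\begin{equation}\label{eqn:list}
  (g-b)^\psi \ \approx \ w\sum_{j=1}^s\eps_j\dil_{1/\lambda_j}(T_j^\psi)
  \qquad\text{for every PL function }\psi.
\end{equation}

\smallskip
\emph{Step 3: The move.}
We do the following for $j=1,\dots,s$ in turn. Since $k+2<m$, there is a vector
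$z_j\ne0$ orthogonal to $t$ and to $\tau_j$, and we may assume
$\langle z_j,z_0\rangle\ge0$. Choose $\theta_j\in\Q$ such that
$\langle z_j,\cdot\rangle<\theta_j$ on $\Omega\cup\supp b$, on the support of the
current chain, and on the simplices $\bar\tau_1,\dots,\bar\tau_{j-1}$ placed
earlier. Translate $\tau_j/\lambda_j$ into $O$ and then far in the direction
$z_j$. We obtain a simplex
\[
  \bar\tau_j \ = \ p_j+\tau_j/\lambda_j \ \subset \ O
\]
on which $\langle z_j,\cdot\rangle$ is constant and greater than $\theta_j$. Let
$\bar T_j$ be its tent with respect to the facet $p_j+\sigma_j/\lambda_j$. Apply
Lemma~\ref{lem:finger} to all sheets $S+t_i$ at once, with target $\bar\tau_j$,
and replace $S$ by a smaller simplex that was not affected. Then apply
Lemma~\ref{lem:tent}(a) to $\bar\tau_j+t_i$ for those $i$ with $\eps_jw_i>0$.

Let $h$ be the composite of all moves so far. There are chains $u_j$ supported in
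$O$ with
\begin{equation}\label{eqn:hf}
  hf \ = \ f+b+\sum_j\sum_iw_i\,u_j(\,\cdot-t_i)
  +\sum_j\ \sum_{i:\,\eps_jw_i>0}w_i\,\bar T_j(\,\cdot-t_i).
\end{equation}
Let $V$ consist of all $t_i$ and all $p_j$.

\smallskip
\emph{Step 4: The convex function.}
Let $\omega$ and $\eta$ be given. Let $C\subset O$ be a compact set that contains
all $\supp u_j$ and all $\bar\tau_j$, and let $C'$ be the union of $C$ and the
sets $C+t_i$. Put
\[
  \eta_0(x) \ = \ \max\bigl\{\eta(x),\ M_0(\langle z_0,x\rangle-\theta_0)\bigr\},
  \qquad \psi_0 \ = \ \omega+\eta_0,
\]
where the integer $M_0$ is so large that the maximum is attained by the first
term on $\Omega$ and by the second term on $C'$. The function
\begin{align*}
  \kappa_j(y) \ &:= \ \tfrac1{\lambda_j}\psi_0(\lambda_jy)-\omega(y+p_j)\\
  &\phantom{:}= \ \bigl(\tfrac1{\lambda_j}\omega(\lambda_jy)-\omega(y)\bigr)
  +\tfrac1{\lambda_j}\eta_0(\lambda_jy)-\bigl(\omega(y+p_j)-\omega(y)\bigr)
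\end{align*}
is convex by~\eqref{eqn:scale} and~\eqref{eqn:shift}. Let $\pi_j$ be the
orthogonal projection onto $\aff\bar\tau_j$ and define recursively
\[
  \eta_j(x) \ = \ \max\bigl\{\eta_{j-1}(x),\
  M_j(\langle z_j,x\rangle-\theta_j)+\kappa_j(\pi_j(x)-p_j)\bigr\}.
\]
We take the integer $M_j$ so large that the maximum is attained by the first term
on $\Omega\cup\supp b\cup\bar\tau_1\cup\dots\cup\bar\tau_{j-1}$ and by the second
term on $\bar\tau_j$. Then $\eta'=\eta_s$ is convex and equals $\eta$ on
$\Omega$. The function $\psi=\omega+\eta'$ has the following three properties.

First, $\psi=\psi_0$ on $\Omega\cup\supp b$.

Second, on $C'$ the function $\eta'$ is a maximum of functions that are invariant
under translations along $t$. Together with~\eqref{eqn:shift} and
$C\subset t^\perp$, this shows that $\psi(x+t_i)-\psi(x)$ is constant for
$x\in C$. So the $\psi$-lifts of $u_j(\,\cdot-t_i)$ and $\bar T_j(\,\cdot-t_i)$
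are translates of $u_j^\psi$ and $\bar T_j^\psi$.

Third, $\psi(p_j+x/\lambda_j)-\psi_0(x)/\lambda_j$ is constant for $x\in\tau_j$.
So $\bar T_j^\psi$ is a translate of $\dil_{1/\lambda_j}(T_j^{\psi_0})$.

Now lift~\eqref{eqn:hf} by $\psi$. The terms with $u_j$ cancel, as $\sum_iw_i=0$.
With~\eqref{eqn:list} we get
\[
  (hf)^\psi \ \approx \ (f+b)^{\psi_0}
  +w\sum_j\eps_j\dil_{1/\lambda_j}(T_j^{\psi_0})
  \ \approx \ (f+g)^{\psi_0} \ = \ (f+g)^{\omega+\eta}.\qedhere
\]
\end{proof}

Creating bundles changes $f$, and this change has to be cancelled as well. We
arrange that no further directions are needed for this.

\begin{lem}\label{lem:one}
Suppose that $\dim f=k$ and that $f$ is indefinite. Then there are a move $h$
that fixes $Z$ pointwise and a finite set $V$ with the following property. For
every grid function $\omega$ adapted to $V$ and every convex PL function $\eta$,
there is a convex PL function $\eta'$ with $\eta'=\eta$ on $Z$ and
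$(hf)^{\omega+\eta'}\approx0$.
\end{lem}

\begin{proof}
Since $\dim Z<k$, there are sheets $S_+$ and $S_-$ of weights $w_+>0>w_-$. Write
$f$ as a rational combination of tents by Lemma~\ref{lem:tent}(b). Choose two
distinct hyperplanes through $S_+$ and two through $S_-$. Let $\cN$ be a finite
set of non-zero vectors that contains normals of these four hyperplanes and a
vector orthogonal to each of the tents.

Let $t\in\cN$. One of the two hyperplanes through $S_+$ is not orthogonal to $t$.
It meets every hyperplane orthogonal to $t$ in a subspace of dimension $m-2>k$,
which is not contained in $X$. Applying Lemma~\ref{lem:finger} in it repeatedly,
with $r=1$, we create $|w_-|$ sheets of weight $w_+$ in distinct hyperplanes
orthogonal to $t$. In the same way we create $w_+$ sheets of weight $w_-$ in
further such hyperplanes. Doing this for all $t$, we move $f$ to a chain $f_1$
that has a $t$-bundle for every $t\in\cN$, and these bundles are disjoint. The
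difference $f_1-f$ is a sum of admissible chains supported in the four chosen
hyperplanes. By Lemma~\ref{lem:tent}(b),
\[
  f_1 \ = \ \sum_{t\in\cN}g_t,
\]
where $g_t$ is a rational combination of tents orthogonal to $t$.

Apply Lemma~\ref{lem:key} for each $t\in\cN$ in turn to the current chain and
$g=-g_t$. Each time let $\Omega$ contain $Z$, the current support, and the
supports of all the chains $g_{t'}$, $t'\in\cN$. Let $V$ be the union of the
resulting finite sets. Given $\omega$ and $\eta$, the successive modifications of
$\eta$ do not change the lifts of the $g_t$. So the final lift is equivalent to
$(f_1-\sum_tg_t)^{\omega+\eta}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
We may assume $f\ne0$. The chains $f_\pm=f\pm f^*$ satisfy $f_\pm^*=\pm f_\pm$
and $\chi(f_\pm)=0$. By~\eqref{eqn:star}, the involution multiplies the values of
a $k$-dimensional chain on $k$-faces by $(-1)^k$. So $f_+$ is zero or has even
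dimension, and $f_-$ is zero or has odd dimension. Name them $f_1,f_2$ so that
$\dim f_1<\dim f_2$. If $\dim f_i\le0$, then every lift of every $hf_i$ is
equivalent to zero, and we skip the corresponding step below. Otherwise $f_i$ is
admissible for $k=\dim f_i$.

Apply Lemma~\ref{lem:one} to $f_1$ with $Z=\emptyset$ to get $h_1$ and $V_1$.
Then apply it to $h_1f_2$ with $Z=\supp h_1f_1$ to get $h_2$ and $V_2$. Put
$h=h_2\circ h_1$ and $V=V_1\cup V_2$. Given $\omega$, the first step, started
with the zero function, yields a convex $\eta_1$ with
$(h_1f_1)^{\omega+\eta_1}\approx0$. The second step, started with $\eta_1$,
yields a convex $\eta$ with $(hf_2)^{\omega+\eta}\approx0$. Since $h_2$ fixes $Z$
and $\eta=\eta_1$ on $Z$, we also have $(hf_1)^{\omega+\eta}\approx0$. The claim
follows from $2f=f_1+f_2$.
\end{proof}

\section{PL types of reciprocal domains}\label{sec:top}

Miller and Reiner~\cite{MR} and Adiprasito and Sanyal~\cite[Sect.~5]{AS} found
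reciprocal domains among certain manifolds that are not balls. We can now list
all the PL types that occur. A \Defn{realization} of a triple is a PL
homeomorphic triple with vertices in some $\Z^m$. Realizations always exist,
since a triangulation of $\K$ is a subcomplex of a simplex.

\begin{thm}\label{thm:some}
For a triple $(\K,B,D)$, the following are equivalent:
\begin{compactenum}[\rm (a)]
\item some realization is universally reciprocal;
\item some realization is reciprocal;
\item $\chi(\delta)=0$, and both $\delta+\delta'$ and $\delta-\delta'$ are
  indefinite.
\end{compactenum}
If the triple is a domain and these conditions hold, then it has a universally
reciprocal realization in which $|\K|$ is a convex lattice polytope in $\R^d$ and
$|B|$ is a union of its facets.
\end{thm}

For the last statement we lift $B$ to the graph of a convex function that bends
along a hyperplane arrangement. This device is due to Shewchuk;
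see~\cite[Sect.~3]{MR}. Theorem~\ref{thm:cancel} allows us to control the defect
while doing so.

\begin{proof}
Clearly (a) implies (b). Assume (b). As (c) is invariant under PL homeomorphisms,
we may suppose that the triple itself is reciprocal. The lattice point count is
invariant under $x\mapsto-x$, so $E_\delta=0$ by~\eqref{eqn:error}. Then
$E_{\delta'}=0$ by~\eqref{eqn:rec} and~\eqref{eqn:swap}. The constant term of
$E_\delta$ gives $\chi(\delta)=0$, and~\eqref{eqn:lead} shows that
$\delta\pm\delta'$ are indefinite.

Assume (c), and take a realization in $\R^m$ with $m\ge d+3$.
By~\eqref{eqn:swap}, Theorem~\ref{thm:cancel} applies to $\delta$. It gives a
move $h$ and a rational PL function $\psi$ with $(h\delta)^\psi\approx0$.
Triangulate the image of the triple under $x\mapsto(h(x),\psi(h(x)))$ and clear
denominators. The defect of this realization is a dilate of $(h\delta)^\psi$. So
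Lemma~\ref{lem:sep} and Theorem~\ref{thm:main} give (a).

Now let the triple be a domain that satisfies (c). If $d\le1$, or if $B$ or $D$
is empty, a lattice simplex will do. Otherwise put $m=d-1$. We use twice that the
closed complement of a PL $m$-ball in a PL $m$-sphere is a PL
ball~\cite[Ch.~3]{RS}. Remove from $|\partial\K|$ a small open simplex in the
interior of a facet of $D$, and identify the rest with a simplex
$\Delta\subset\R^m$. After perturbing the vertices of a triangulation, $\Delta$
and $|B|\subset\Delta$ are rational. The defect is supported in $|B|$ and thus
becomes a chain in $\R^m$. By Lemma~\ref{lem:domain},
$\dim\delta\le d-4=m-3$. Let $h$ and $V$ be given by Theorem~\ref{thm:cancel}.

Take a rational triangulation of $h(|B|)$, and write the hyperplanes spanned by
its $(m-1)$-faces as $\{\ell=n\}$ with integral $\ell$ and $n$. Close the set of
these forms under signed permutations and multiply it by a common denominator of
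$V$. The resulting grid function $\omega$ is adapted to $V$ and bends along all
these hyperplanes. Choose a convex $\eta$ such that $\psi=\omega+\eta$ satisfies
$(h\delta)^\psi\approx0$. A sum of two convex functions is affine on a convex set
only if both summands are. Hence $h(|B|)$ is a union of maximal domains of
linearity of $\psi$. Let $M$ be an integer larger than the maximum of $\psi$ on
$h(\Delta)$. Since $\psi$ grows at least quadratically,
\[
  P \ = \ \{(x,y)\in\R^m\times\R:\psi(x)\le y\le M\}
\]
is a rational $d$-polytope, and the graph of $\psi$ over $h(|B|)$ is a union of
facets of $P$. The embedding $x\mapsto(h(x),\psi(h(x)))$ of $\Delta$ into
$\partial P$ extends over the complementary balls to a PL homeomorphism
$|\partial\K|\to\partial P$, and by coning to $|\K|\to P$. We have obtained a
convex domain of the given PL type with defect $(h\delta)^\psi$. After clearing
denominators it is universally reciprocal, as before.
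\end{proof}

\begin{example}
Let $d\ge5$, and let $M_+$ and $M_-$ be non-empty closed PL $(d-4)$-manifolds in
the sphere $S^{d-1}$ with disjoint product neighborhoods $M_\pm\times Q$. Here
$Q$ and $A_\pm\subset\partial Q$ are as in Example~\ref{ex:four}. Let
$C_\pm\subset Q$ be the cone over $A_\pm$ with apex $0$, and let $B$ be the union
of $M_+\times C_+$ and $M_-\times C_-$. By Lemma~\ref{lem:domain},
$\delta=[M_+]-[M_-]$ and $\delta'=-\delta$. So $B$ occurs as a reciprocal domain
of a convex lattice polytope if and only if $\chi(M_+)=\chi(M_-)$. For $d=7$ we
may take a $3$-sphere and a $3$-torus. In that case $M_+\times C_+$ alone also
has $\chi(\delta)=0$, but none of its realizations is
reciprocal.\hfill$\diamond$
\end{example}

At the other extreme, Corollary~\ref{cor:isolated} gives the weakest possible
topological hypothesis under which the conclusion of Theorem~\ref{thm:AS} is
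guaranteed.

\begin{thm}\label{thm:every}
For a triple $(\K,B,D)$, the following are equivalent:
\begin{compactenum}[\rm (a)]
\item every realization is universally reciprocal;
\item every realization is reciprocal;
\item $\chi(\delta)=0$ and $\dim\delta\le0$.
\end{compactenum}
If $\K$ consists of faces of a lattice polytope, then it suffices in {\rm(b)} to
consider realizations that are projective images of $\K$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:isolated}, (c) implies (a), and (a) implies (b). Assume
(b). Then $\chi(\delta)=0$ by Theorem~\ref{thm:some}. Suppose that
$k=\dim\delta\ge1$. Take a realization that consists of faces of a lattice
polytope in $\R^m$, and a $k$-face $F_0$ with $\delta(F_0)\ne0$. Distinct
$k$-faces have distinct affine hulls. These are parallel only if their projective
closures meet in a $(k-1)$-flat at infinity. After a generic rational projective
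transformation close to the identity and a dilation, no other $k$-face is
parallel to $F_0$.

Write $L_F$ for the direction space of a face $F$. For a prime $p$, consider the
lattice
\[
  \Lambda_p \ = \ \Z^m+\tfrac1p\,(\Z^m\cap L_{F_0}),
\]
in which $\Z^m$ has index $p^k$. Passing to $\Lambda_p$ multiplies $\rvol(F)$ by
the order of the subgroup $(\Lambda_p\cap L_F)/(\Z^m\cap L_F)$ of
$\Lambda_p/\Z^m$. For $F=F_0$ this order is $p^k$. For any other $k$-face $F$,
there are $v\in\Z^m\cap L_{F_0}$ and an integral form $\ell$ that vanishes on
$L_F$ but not on $v$. If $p$ does not divide $\ell(v)$, then $v/p+\Z^m$ misses
$L_F$, and the order is at most $p^{k-1}$. With respect to $\Lambda_p$, the
coefficient~\eqref{eqn:lead} of $E_\delta$ is therefore
\[
  \delta(F_0)\rvol(F_0)\,p^k+O(p^{k-1}),
\]
which is non-zero for large $p$. By~\eqref{eqn:error}, a linear isomorphism
$\Lambda_p\to\Z^m$ yields a realization that is not reciprocal, contradicting
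(b).
\end{proof}

For domains of dimension at most four, the conditions of
Theorems~\ref{thm:some} and~\ref{thm:every} coincide. This gives the dimension
bounds announced in the introduction.

\begin{cor}
Let $B$ be a union of facets of a lattice $d$-polytope, and let $D$ be the union
of the other facets. If $d\le4$, then $B$ is reciprocal if and only if it is
universally reciprocal. Moreover:
\begin{compactenum}[\rm (a)]
\item For $d\le3$, $B$ is reciprocal if and only if it is weakly Cohen--Macaulay.
\item For $d=4$, $B$ is reciprocal if and only if $\chi(B)=\chi(D)$ and every
  edge of $B$ has a connected link in $B$.
\item For every $d\ge4$, there are universally reciprocal convex domains that are
  not weakly Cohen--Macaulay. For every $d\ge5$, neither form of reciprocity is
  determined by the combinatorial type of the domain.
\end{compactenum}
\end{cor}

\begin{proof}
If $B$ is reciprocal, then $\chi(\delta)=0$ and $\dim\delta\le d-4$ by
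Theorem~\ref{thm:some} and Lemma~\ref{lem:domain}. For $d\le4$, these two
conditions imply universal reciprocity by Corollary~\ref{cor:isolated}. The
second condition says that the $(d-3)$-faces of $B$ have connected links. For
$d\le3$ it is equivalent both to $\delta=0$ and to the weak Cohen--Macaulay
property. For $d=4$, we have $\chi(\delta)=\chi(D)-\chi(B)$ by~\eqref{eqn:chi}.
This proves (a) and (b). Weakly Cohen--Macaulay domains have defect
zero~\cite{AS}, so (c) follows from Examples~\ref{ex:four} and~\ref{ex:five}.
\end{proof}

\end{document}
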